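# Two test functions suffice: a short existence proof for a doubly nonlinear equation with variable exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akagi and Schimperna proved the existence of strong solutions to $|\partial_t u|^{p(x)-2}\partial_t u-\Delta_{m(x)}u=f$ by developing a subdifferential calculus in variable exponent spaces. We give a short proof that needs no such calculus. After time discretization, each nonlinear term is identified with one test function. The test functions are $\arctan(u_h-u)$ and a time difference quotient of the limit $u$. The argument needs neither continuity of $m$ nor any relation between $p$ and $m$. We also recover their time-regularization theorem.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be bounded and open, let $T>0$, and put $Q=\Omega\times(0,T)$. An *exponent* is a measurable function $q$ on $\Omega$ with
$$1<q^-:=\operatorname{ess\,inf}q\le q^+:=\operatorname{ess\,sup}q<\infty .$$
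We write $q'=q/(q-1)$, $L^q=L^{q(x)}$ and
$$b_q(z)=|z|^{q(x)-2}z,\qquad b_q(0)=0,$$
for scalars or vectors $z$. Given exponents $p$ and $m$, put $\Delta_m u=\operatorname{div}b_m(\nabla u)$ and consider
$$
b_p(\partial_tu)-\Delta_mu=f\ \text{ in }Q,\qquad u=0\ \text{ on }\partial\Omega\times(0,T),\qquad u(0)=u_0. \tag{1}
$$

Let $X$ be the completion of $C_c^\infty(\Omega)$ in the norm $\|\nabla w\|_{L^m(\Omega)}$. It is a subspace of $W^{1,1}_0(\Omega)$.

**Theorem.** *Let $p,m$ be exponents, $f\in L^{p'}(Q)$ and $u_0\in X$.*

**(a)** *There is a weakly continuous $u:[0,T]\to X$ with $u(0)=u_0$ such that*
$$u-u_0\in C([0,T];L^p(\Omega)),\qquad \partial_tu\in L^p(Q),\qquad \Delta_mu\in L^{p'}(Q),$$
*and $b_p(\partial_tu)-\Delta_mu=f$ a.e. in $Q$.*

**(b)** *If also $t\,\partial_tf\in L^{p'}(Q)$, then the solution constructed in (a) satisfies, for every $\delta\in(0,T)$,*
$$\operatorname*{ess\,sup}_{\delta<t<T}\Big(\|\partial_tu(t)\|_{L^p(\Omega)}+\|\Delta_mu(t)\|_{L^{p'}(\Omega)}\Big)<\infty .$$

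### This contains the theorems of Akagi and Schimperna

The main theorem of [2] (Theorem 1.2 in the arXiv numbering) is set in a bounded smooth domain. It assumes in addition that
$$
m\text{ is log-Hölder continuous},\qquad \operatorname{ess\,inf}(m^*-p)>0,\quad\text{where } m^*=\frac{Nm}{(N-m)_+}. \tag{H}
$$
Its conclusion is (a) with $W_0^{1,m(x)}(\Omega)$ in place of $X$, and with $u\in C([0,T];L^p(\Omega))\cap L^p(Q)$.

Under (H), the Poincaré and Sobolev inequalities [8, Chapter 8] say that $X=W_0^{1,m(x)}(\Omega)$ with equivalent norms and that $X\subset L^p(\Omega)$. Hence $u_0\in L^p(\Omega)$, and (a) gives that theorem in full. In the same way, (b) gives [2, Theorem 1.3]. This is our only use of (H).

### Earlier proofs

For constant exponents, existence under a compact embedding assumption is due to Colli and Visintin [7] and Colli [6]. For variable $p$, the natural space $L^p(Q)$ is not a Bochner space, and the usual chain rule for the energy does not apply.

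The proof in [2] overcomes this in several stages. It compares Lebesgue and Bochner spaces and identifies the subdifferential of the time-integrated energy by a maximality argument. It then builds modified resolvents, Yosida approximations and Moreau–Yosida regularizations, and deduces a new chain rule. The later extension to Musielak–Orlicz spaces [3] has the same architecture and also extends the Aubin–Lions lemma.

There are also general theories, which allow nonconvex energies, by Mielke, Rossi and Savaré [9], Ruf [12], and Pinzi, Riva and Savaré [11]. They first establish an energy–dissipation inequality, by minimizing movements in [9, 12] and by relaxation to measures and minimax duality in [11]. They then apply a chain rule. Ruf proves such a rule for nonhomogeneous dissipation potentials [12, Lemma 2.2]. He also treats equations in generalized Orlicz spaces without a Sobolev inequality, so we claim no priority for dispensing with subcriticality.

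### What is new

The contribution is the proof. It uses basic properties of $L^q$, the classical Rellich theorem, and two elementary lemmas proved below. No abstract existence theorem or chain rule is invoked.

| Ingredient of [2] | Replacement here |
|---|---|
| Lebesgue–Bochner identification and the Aubin–Lions lemma | The formula $u=u_0+\int_0^tv$ and Rellich's theorem at fixed $t$ |
| Subdifferentials on $L^p(Q)$, their maximality, and compactness of $X\subset L^p(\Omega)$ | The test function $\arctan(u_h-u)$ |
| Modified Moreau–Yosida theory and the chain rule | The test function $(u(t+\delta)-u(t))/\delta$ |

The individual devices are known:

- The discretization and the final limsup argument are as in [2], and the monotonicity trick is Minty's [10].
- Testing with a bounded function of $u_h-u$ follows Boccardo and Murat [5].
- Combining a time shift with convexity is in the spirit of Alt and Luckhaus [4, Lemma 1.5].
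- That one half of the chain rule suffices is noted in [9, Remark 2.3]; see also [1].
- The estimate behind (b) is a shortened form of the one in [2, Section 5].

## 2. Tools

We use the following standard facts [8, Chapter 3]. For $D=\Omega$ or $D=Q$, the space $L^q(D)$ with its Luxemburg norm is reflexive and has dual $L^{q'}(D)$. It embeds in $L^1(D)$, contains $C_c(D)$ as a dense subspace, and satisfies
$$\min\{\|g\|^{q^-},\|g\|^{q^+}\}\le\int_D|g|^q\le\max\{\|g\|^{q^-},\|g\|^{q^+}\}.$$
Boundedness and convergence in $L^q$ can therefore be checked on the integrals $\int|g|^q$.

The map $b_q$ is the gradient of the convex $C^1$ function $|z|^q/q$, so it is monotone. Also $|b_q(z)|^{q'}=b_q(z)\cdot z=|z|^q$. By convexity, the energy $E(w)=\int_\Omega|\nabla w|^m/m$ satisfies
$$
\int_\Omega b_m(\nabla w)\cdot\nabla(\tilde w-w)\le E(\tilde w)-E(w)\qquad(w,\tilde w\in X). \tag{2}
$$
In particular, $E$ is sequentially weakly lower semicontinuous on $X$.

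The space $X$ is reflexive, because $\nabla$ maps it isometrically onto a closed subspace of $L^m(\Omega;\mathbb R^N)$. By Rellich's theorem for $W_0^{1,1}(\Omega)$, it embeds compactly in $L^1(\Omega)$. Consequently:

**(R)** If $w_j$ is bounded in $X$ and $w_j\rightharpoonup w$ in $L^1(\Omega)$, then $w\in X$, $w_j\rightharpoonup w$ in $X$, and $w_j\to w$ in $L^1(\Omega)$.

Moreover, $w\in X$ implies $\arctan w\in X$. Indeed, take $w_j\in C_c^\infty(\Omega)$ with $w_j\to w$ in $X$ and a.e. Then $\arctan w_j\in C_c^\infty(\Omega)$, and $\nabla w_j/(1+w_j^2)\to\nabla w/(1+w^2)$ in $L^m$ by dominated convergence.

We write $\iint$ for the integral over $Q$. For functions on $Q$, $\nabla$ denotes the distributional gradient in $x$. When it is integrable, it agrees for a.e. $t$ with the gradient of the time slice.

For $h=T/K$ with $K\in\mathbb N$, let $I_n=((n-1)h,nh]$ for $1\le n\le K$. For $g\in L^q(Q)$, extended by zero, define
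$$
A_hg(x,t)=\frac1h\int_{I_n}g(x,s)\,ds\quad(t\in I_n),\qquad M_\delta g(x,t)=\frac1\delta\int_t^{t+\delta}g(x,s)\,ds .
$$

**Lemma 1.** *$A_hg\to g$ and $M_\delta g\to g$ in $L^q(Q)$ as $h,\delta\downarrow0$.*

*Proof.* The exponent does not depend on $t$. Jensen's inequality in $t$, for each fixed $x$, shows that neither operator increases $\iint|g|^q$. So both have norm at most $1$. The convergence is uniform for $g\in C_c(Q)$, and such $g$ are dense. ∎

**Lemma 2 (Minty's trick with a weight).** *Let $z_j\rightharpoonup z$ in $L^q(Q;\mathbb R^d)$ and $b_q(z_j)\rightharpoonup\chi$ in $L^{q'}(Q;\mathbb R^d)$. Let $\rho_j:Q\to[0,1]$ be measurable, with $\rho_j\to1$ a.e. If*
$$\limsup_j\iint\rho_j\,b_q(z_j)\cdot(z_j-z)\le0,$$
*then $\chi=b_q(z)$.*

*Proof.* For $y\in L^q(Q;\mathbb R^d)$, integrating $\rho_j(b_q(z_j)-b_q(y))\cdot(z_j-y)\ge0$ gives
$$
0\le\iint\rho_jb_q(z_j)\cdot(z_j-z)+\iint b_q(z_j)\cdot\rho_j(z-y)-\iint\rho_jb_q(y)\cdot(z_j-y).
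$$
By dominated convergence, $\rho_j(z-y)\to z-y$ in $L^q$ and $\rho_jb_q(y)\to b_q(y)$ in $L^{q'}$. Hence
$$\iint(\chi-b_q(y))\cdot(z-y)\ge0 .$$
Take $y=z\pm\varepsilon w$, divide by $\varepsilon$, and let $\varepsilon\downarrow0$. Dominated convergence gives $\iint(\chi-b_q(z))\cdot w=0$ for every $w\in L^q(Q;\mathbb R^d)$. ∎

## 3. Proof of (a)

### Step 1. Discretization

Put $f_h=A_hf$, and let $f^n$ be its value on $I_n$. Set $u^0=u_0$. Given $u^{n-1}\in X$, let $v^n$ minimize
$$
w\longmapsto\int_\Omega\Big(\frac{|w|^p}p-f^nw\Big)+\frac1hE(u^{n-1}+hw)
$$
over the reflexive space $Y=X\cap L^p(\Omega)$. A minimizer exists because the functional is convex, continuous and coercive. With $u^n=u^{n-1}+hv^n$, the Euler–Lagrange equation reads
$$
\int_\Omega b_m(\nabla u^n)\cdot\nabla\zeta=\int_\Omega\big(f^n-b_p(v^n)\big)\zeta\qquad(\zeta\in Y). \tag{3}
$$

Let $u_h=u^n$ and $v_h=v^n$ on $I_n$, and let $u_h(0)=u_0$. Take $\zeta=hv^n=u^n-u^{n-1}$ in (3). By (2), the left side is at least $E(u^n)-E(u^{n-1})$. Summing over $n\le k$ gives
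$$
\int_0^{kh}\!\!\int_\Omega|v_h|^p+E(u^k)\le E(u_0)+\int_0^{kh}\!\!\int_\Omega f_hv_h\qquad(1\le k\le K). \tag{4}
$$
By Young's inequality, $f_hv_h\le|f_h|^{p'}+|v_h|^p/p^-$. Since $f_h$ is bounded in $L^{p'}(Q)$, we obtain
$$
\iint|v_h|^p+\sup_{0\le t\le T}\|u_h(t)\|_X\le C, \tag{5}
$$
with $C$ independent of $h$.

### Step 2. Weak limits

By (5), along a sequence $h\to0$,
$$
v_h\rightharpoonup v\ \text{ in }L^p(Q),\qquad b_p(v_h)\rightharpoonup\eta\ \text{ in }L^{p'}(Q),\qquad b_m(\nabla u_h)\rightharpoonup\sigma\ \text{ in }L^{m'}(Q;\mathbb R^N).
$$
Define
$$u(x,t)=u_0(x)+\int_0^tv(x,s)\,ds .$$
Then $u(0)=u_0$ and $\partial_tu=v$. For $|t-s|\le1$, Jensen's inequality gives
$$\int_\Omega|u(t)-u(s)|^p\le|t-s|^{p^--1}\iint|v|^p .$$
Hence $u-u_0\in C([0,T];L^p(\Omega))$.

Fix $t\in[0,T]$. We have $u_h(t)=u_0+\int_0^{t_h}v_h\,ds$, where $t_h=h\lceil t/h\rceil\to t$. For $\varphi\in L^\infty(\Omega)$, the functions $\varphi\mathbf 1_{(0,t_h)}$ converge to $\varphi\mathbf 1_{(0,t)}$ in $L^{p'}(Q)$. So $u_h(t)\rightharpoonup u(t)$ in $L^1(\Omega)$. By (5) and (R),
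$$
u_h(t)\rightharpoonup u(t)\ \text{ in }X,\qquad u_h(t)\to u(t)\ \text{ in }L^1(\Omega),\qquad\text{for every }t\in[0,T]. \tag{6}
$$

Thus $u$ is bounded in $X$. It is continuous in $L^1(\Omega)$, so by (R) it is weakly continuous in $X$. By (5), (6) and dominated convergence in $t$, we have $u_h\to u$ in $L^1(Q)$. Passing to a subsequence, we may assume $u_h\to u$ a.e. in $Q$. The gradients $\nabla u_h$ are bounded in $L^m(Q;\mathbb R^N)$, so they converge weakly there to $\nabla u$.

Call $\zeta$ *admissible* if $\zeta\in L^p(Q)$, $\nabla\zeta\in L^m(Q;\mathbb R^N)$, and $\zeta(t)\in X$ for a.e. $t$. For such $\zeta$, insert $\zeta(t)\in Y$ into (3) and integrate in time:
$$
\iint b_m(\nabla u_h)\cdot\nabla\zeta=\iint\big(f_h-b_p(v_h)\big)\zeta . \tag{7}
$$
Letting $h\to0$ gives
$$
\iint\sigma\cdot\nabla\zeta=\iint(f-\eta)\zeta . \tag{8}
$$
It remains to identify $\sigma$ and $\eta$.

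### Step 3. The first test function: $\sigma=b_m(\nabla u)$

The function $\zeta_h=\arctan(u_h-u)$ is admissible, and
$$\nabla\zeta_h=\rho_h(\nabla u_h-\nabla u),\qquad \rho_h=\frac1{1+(u_h-u)^2}\to1\ \text{ a.e.}$$
Since $|\zeta_h|\le\pi/2$ and $\zeta_h\to0$ a.e., we have $\zeta_h\to0$ in $L^p(Q)$. As $f_h-b_p(v_h)$ is bounded in $L^{p'}(Q)$, equation (7) yields
$$\iint\rho_h\,b_m(\nabla u_h)\cdot(\nabla u_h-\nabla u)\to0 .$$
By Lemma 2, $\sigma=b_m(\nabla u)$.

### Step 4. The second test function: $\eta=b_p(v)$

Extend $v$ by zero for $t>T$, so that $u(t)=u(T)\in X$ there. For $0<\delta<T$, put
$$\zeta(t)=\frac{u(t+\delta)-u(t)}\delta=M_\delta v(t).$$
The first expression shows that $\zeta(t)\in X$ and $\nabla\zeta\in L^m(Q;\mathbb R^N)$. The second shows that $\zeta\in L^p(Q)$. So $\zeta$ is admissible, and (8), Step 3 and (2) give
$$
\begin{aligned}
\iint(f-\eta)M_\delta v&\le\frac1\delta\int_0^T\big[E(u(t+\delta))-E(u(t))\big]\,dt\\
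&=E(u(T))-\frac1\delta\int_0^\delta E(u(t))\,dt .
\end{aligned}
$$
Let $\delta\downarrow0$. On the left, $M_\delta v\to v$ in $L^p(Q)$ by Lemma 1. On the right, $\liminf_{t\downarrow0}E(u(t))\ge E(u_0)$, because $u$ is weakly continuous in $X$. Hence
$$
\iint(f-\eta)v\le E(u(T))-E(u_0). \tag{9}
$$

Now take $k=K$ in (4). By Lemma 1, $f_h\to f$ in $L^{p'}(Q)$. By (6), $\liminf_hE(u_h(T))\ge E(u(T))$. Together with (9), these give
$$
\limsup_h\iint b_p(v_h)v_h\le E(u_0)-E(u(T))+\iint fv\le\iint\eta v .
$$
Since $\iint b_p(v_h)v\to\iint\eta v$, Lemma 2 with weight $1$ shows that $\eta=b_p(v)$.

Finally, (8) with $\zeta\in C_c^\infty(Q)$ says that $\Delta_mu=b_p(\partial_tu)-f$ in the sense of distributions. The right side belongs to $L^{p'}(Q)$. Hence so does $\Delta_mu$, and the equation holds a.e. This proves (a). ∎

## 4. Proof of (b)

Put $g=|t\,\partial_tf|\in L^{p'}(Q)$ and $G_n=\int_\Omega|v^n|^p/p'$. We use the representative of $f$ for which $f(x,\cdot)$ is locally absolutely continuous on $(0,T]$ for a.e. $x$.

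Let $n\ge3$. Subtract (3) at level $n-1$ from (3) at level $n$, and take $\zeta=v^n=(u^n-u^{n-1})/h$. The gradient term is nonnegative by monotonicity. Young's inequality gives $b_p(v^{n-1})v^n\le|v^{n-1}|^p/p'+|v^n|^p/p$. Therefore
$$
G_n-G_{n-1}\le\int_\Omega\big(b_p(v^n)-b_p(v^{n-1})\big)v^n\le\int_\Omega(f^n-f^{n-1})v^n .
$$

On $J_n=I_{n-1}\cup I_n$ we have $t\ge(n-2)h$. Also $|f^n-f^{n-1}|\le\int_{J_n}|\partial_tf|\,dt$. Hence
$$
(n-2)h\,(G_n-G_{n-1})\le\int_{J_n}\!\int_\Omega g\,|v^n|\le\int_{J_n}\!\int_\Omega g^{p'}+2h\int_\Omega|v^n|^p .
$$
Sum over $3\le n\le k$ and use (5):
$$
(k-2)h\,G_k\le h\sum_{n=2}^{k-1}G_n+2\iint g^{p'}+2\iint|v_h|^p\le C .
$$
Since $1/p'\ge1-1/p^->0$, it follows that $(t-2h)\int_\Omega|v_h(t)|^p\le C$ for all $t\in(0,T]$, with a new constant independent of $h$.

By weak lower semicontinuity,
$$\int_s^t\!\!\int_\Omega|v|^p\le \frac{C(t-s)}{s}\qquad(0<s<t\le T).$$
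Lebesgue's differentiation theorem now gives
$$
\int_\Omega|\partial_tu(t)|^p=\int_\Omega|b_p(\partial_tu(t))|^{p'}\le\frac Ct\qquad\text{for a.e. }t\in(0,T). \tag{10}
$$

Finally, for $\delta\le t\le T$,
$$
|f(x,t)|\le\frac1{T-\delta}\int_\delta^T|f(x,s)|\,ds+\frac1\delta\int_\delta^Tg(x,s)\,ds .
$$
The right side does not depend on $t$, and it belongs to $L^{p'}(\Omega)$ by Jensen's inequality. Combining this with (10) and $\Delta_mu=b_p(\partial_tu)-f$ proves (b). ∎
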